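\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\newcommand{\sg}{\mathfrak S}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[The Pl\"ucker identity in Nambu--Poisson algebras]{On the Pl\"ucker identity in Nambu--Poisson algebras and the identities of the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2002 Dzhumadil'daev asked whether every Nambu--Poisson algebra of order $n\ge3$ and characteristic $0$ satisfies the Pl\"ucker identity. This is the algebraic form of the decomposability theorem for Nambu tensors, and he proved it for $n=3$. We show that the answer is yes for odd $n$ and no for even $n$. Our main result determines the failure completely: for even $n$, the variety of Nambu--Poisson algebras is generated by those that satisfy the Pl\"ucker identity together with one algebra built from the Grassmann algebra. We also prove Dzhumadil'daev's conjecture on the identities of the Jacobian with at most three operations, and we extend its first part to four brackets.
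\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nambu \cite{Na} proposed a generalization of Hamiltonian mechanics in which the Jacobian determinant takes the place of the Poisson bracket. Axioms for such brackets were given by Filippov \cite{Fi} and by Takhtajan \cite{Ta}. The basic structural fact about them is that on a manifold, a Nambu bracket of order $n\ge3$ is given by a multivector that is decomposable at every point; see \cite{AG,Ga,Nk}. An argument that works point by point cannot detect nilpotent elements, so it does not decide whether decomposability is a formal consequence of the axioms. That question was raised by Dzhumadil'daev in \cite{Dz}, and we answer it here for all $n$.

We work over a field $K$ of characteristic $0$. A {\em Nambu--Poisson algebra of order $n$} is a commutative associative algebra $P$ with an alternating $n$-linear bracket that satisfies the Leibniz rule
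\begin{equation}\label{leib}
\{fg,u_2,\dots,u_n\}=f\{g,u_2,\dots,u_n\}+g\{f,u_2,\dots,u_n\}
\end{equation}
and the Filippov identity
\begin{equation}\label{fil}
X\{v_1,\dots,v_n\}=\sum_{i=1}^n\{v_1,\dots,Xv_i,\dots,v_n\}
\end{equation}
for every operator of the form $X=\{u_1,\dots,u_{n-1},\cdot\,\}$. In \cite{Dz} these are called $n$-Lie-Poisson algebras. We assume that $P$ has a unit, since one can always be adjoined; a bracket with an entry equal to $1$ is $0$. Ideals are ideals for both operations. The standard example is the {\em Jacobian algebra} $J_n=K[t_1,\dots,t_n]$, with bracket $\{f_1,\dots,f_n\}=\det(\partial f_i/\partial t_j)$.

The {\em Pl\"ucker polynomial} is
\begin{multline*}
F(u_1,\dots,u_{n-1},v_0,\dots,v_n)\\
=\sum_{i=0}^n(-1)^i\{u_1,\dots,u_{n-1},v_i\}\{v_0,\dots,\widehat{v_i},\dots,v_n\}.
\end{multline*}
Following \cite{Dz}, we call $P$ {\em strong} if $F$ vanishes identically on $P$. For functions on a manifold, this is the decomposability of the multivector. In particular $J_n$ is strong.

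\begin{question}[Dzhumadil'daev \cite{Dz}]\label{ques}
Is every Nambu--Poisson algebra of order $n\ge3$ strong?
\end{question}

An affirmative answer for $n=3$ was obtained in \cite{Dz} from a quadratic identity of Daletskii and Takhtajan \cite{DT}. In general the answer depends on the parity of $n$.

\begin{theorem}\label{parity}
If $n\ge3$ is odd then every Nambu--Poisson algebra of order $n$ is strong. If $n$ is even then there is a finite dimensional Nambu--Poisson algebra of order $n$ that is not strong.
\end{theorem}

The counterexample is a subalgebra of an algebra $\G_n$, defined in Section~\ref{grasssec}, whose underlying space is the Grassmann algebra. Our main result says that, as far as identities are concerned, $\G_n$ is the only obstruction. To state it, set
$$
\omega_k(x_1,\dots,x_{kn})=\frac1{(kn)!}\sum_{\sigma\in\sg_{kn}}\sgn(\sigma)\prod_{j=1}^k\{x_{\sigma((j-1)n+1)},\dots,x_{\sigma(jn)}\}.
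$$
Let $\F$ be the free Nambu--Poisson algebra of order $n$ on $x_1,x_2,\dots$, and let $I$ be the ideal generated by the values of $F$. Thus $\F/I$ is the free strong algebra. Let $I_m$ be the component of $I$ that is multilinear in $x_1,\dots,x_m$. For $S\subseteq[m]=\{1,\dots,m\}$, write $x_S$ for the list of the $x_i$, $i\in S$, in increasing order of index. The symbol $\bullet$ denotes the induction product of symmetric group modules, and $\mathbf 1_j$ and $\sgn_j$ are the trivial and sign representations of $\sg_j$.

\begin{theorem}[Structure Theorem]\label{struct}
Let $n\ge4$ be even. The elements
\begin{equation}\label{basis}
\omega_k(x_S)\prod_{i\in[m]\setminus S}x_i,\qquad k\ge2,\quad S\subseteq[m],\quad|S|=kn,
\end{equation}
form a basis of $I_m$. Hence, as $\sg_m$-modules,
$$
I_m\cong\bigoplus_{2\le k\le m/n}\sgn_{kn}\bullet\,\mathbf 1_{m-kn}.
$$
Moreover, an identity holds in all Nambu--Poisson algebras of order $n$ if and only if it holds in all the strong ones and in $\G_n$.
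\end{theorem}

In the same paper, Dzhumadil'daev proved that the identities of $J_3$ with two brackets and no products follow from the axioms, and he made the following conjecture.

\begin{conjecture}[Dzhumadil'daev \cite{Dz}]\label{conj}
Let $n\ge3$. Consider identities of $J_n$ in which each monomial involves at most three operations.
\begin{enumerate}
\item Those that involve only the bracket follow from antisymmetry and \eqref{fil}.
\item All of them follow from the axioms of a strong Nambu--Poisson algebra.
\end{enumerate}
\end{conjecture}

We prove a stronger statement. The proof uses the decompositions of the free Filippov algebra obtained by Friedmann, Hanlon, Stanley and Wachs \cite{FHSW} and by Friedmann, Hanlon and Wachs \cite{FHW}.

\begin{theorem}\label{jac}
Let $n\ge3$.
\begin{enumerate}
\item An identity of $J_n$ with no products and at most four brackets in each monomial follows from antisymmetry and \eqref{fil}.
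\item An identity of $J_n$ with any number of products and at most two brackets in each monomial holds in every strong Nambu--Poisson algebra of order $n$.
\end{enumerate}
Consequently Conjecture~\ref{conj} is true.
\end{theorem}

Section~\ref{plsec} collects the facts that we quote and contains the proof of Theorem~\ref{parity}. The proof of the Structure Theorem has two parts. In Section~\ref{part1} we find two further identities satisfied by $\omega_2$, and in Section~\ref{part2} we apply them to the free algebra. Theorem~\ref{jac} is proved in Section~\ref{jacsec}.

\section{The Pl\"ucker polynomial}\label{plsec}

\subsection{Preliminaries}

Let $S^\lambda$ be the Specht module of shape $\lambda$. A {\em bracket word} is an expression formed from variables by means of brackets alone. Let $\rho_{n,k}$ be the $\sg_{k(n-1)+1}$-module spanned by the multilinear bracket words with $k$ brackets, subject to antisymmetry and \eqref{fil}. Clearly $\rho_{n,1}\cong S^{1^n}$.

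\begin{theorem}[\cite{FHSW} for $k=2$, \cite{FHW} for $k=3,4$]\label{rho}
For $n\ge3$,
\begin{align*}
\rho_{n,2}\cong{}&S^{2^{n-1}1},\\
\rho_{n,3}\cong{}&S^{3^{n-1}1}\oplus S^{3^{n-2}21^2},\\
\rho_{n,4}\cong{}&S^{4^{n-1}1}\oplus S^{4^{n-2}32}\oplus S^{4^{n-2}31^2}\oplus S^{4^{n-2}2^21}\oplus S^{4^{n-2}21^3}\\
&\oplus S^{4^{n-3}3^21^3}\oplus S^{4^{n-3}32^3}.
\end{align*}
\end{theorem}

The case $k=4$ rests on a computer calculation of $\dim\rho_{3,4}$ in \cite{FHW}. We use that case only for identities with exactly four brackets in Theorem~\ref{jac}(1).

We need two classical facts. The first is the presentation of a Specht module by column tabloids and exchange relations, specialized to two columns of equal length.

\begin{proposition}[{\cite[Section 7.4]{Fu}}]\label{fulton}
The $\sg_{2n}$-module spanned by the multilinear symbols $\{a_1,\dots,a_n\}\{b_1,\dots,b_n\}$, subject only to antisymmetry in each bracket and the relations $F=0$, is isomorphic to $S^{2^n}$.
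\end{proposition}

\begin{proposition}[Gottlieb \cite{Go}]\label{gott}
Let $N\ge2n+1$ and let $g$ be a function from the $n$-subsets of $[N]$ to a $K$-vector space. If $\sum_{a\in A}g(A\setminus a)=0$ for every $(n+1)$-subset $A$, then $g=0$.
\end{proposition}

\subsection{The Pl\"ucker polynomial is alternating}

The first step in the next proof is the quadratic identity of \cite[Theorem 6]{DT}. It was noted in \cite{Dz} that the linearization of this identity is a combination of two values of $F$.

\begin{lemma}\label{alt}
In a Nambu--Poisson algebra of order $n\ge2$, the polynomial $F$ is alternating in all of its $2n$ arguments, and
\begin{equation}\label{Fomega}
F=(n+1)\,\omega_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\{u_1,\dots,u_{n-2},f,\cdot\,\}$. By \eqref{leib} we have $2fX=\{u_1,\dots,u_{n-2},f^2,\cdot\,\}$, so $fX$ also satisfies \eqref{fil}. Expand this instance of \eqref{fil} by the Leibniz rule, and subtract $f$ times the instance for $X$. What remains is
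$$
\sum_{i=1}^n(Xv_i)\,\{v_1,\dots,v_{i-1},f,v_{i+1},\dots,v_n\}=0.
$$
Since $Xf=0$, this says that $F$ vanishes when $u_{n-1}=v_0=f$.

Now $F$ is alternating in the $u$'s and in the $v$'s by its definition. Hence every adjacent transposition of its arguments changes its sign, and $F$ is equal to its signed average over $\sg_{2n}$. The signed average of each of the $n+1$ terms of $F$, taken with its sign, is $\omega_2$.
\end{proof}

\subsection{The Grassmann example}\label{grasssec}

Let $n$ be even and let $E=E_0\oplus E_1$ be the Grassmann algebra on $\theta_1,\theta_2,\dots$, split into its even and odd parts. Let $\G_n$ be the vector space $E$ with the operations
\begin{align*}
(a+\alpha)\cdot(b+\beta)&=ab+a\beta+b\alpha,\\
\{a_1+\alpha_1,\dots,a_n+\alpha_n\}&=\alpha_1\alpha_2\cdots\alpha_n.
\end{align*}
Here Latin letters are in $E_0$, Greek letters are in $E_1$, and the right hand sides are computed in $E$. For $n=2$ this is, up to scaling the bracket, the Grassmann Poisson algebra studied by Mishchenko, Petrogradsky and Regev \cite{MPR}.

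\begin{lemma}\label{grass}
$\G_n$ is a Nambu--Poisson algebra of order $n$, and in it
$$\omega_k(\theta_1,\dots,\theta_{kn})=\theta_1\cdots\theta_{kn}\ne0.$$
\end{lemma}

\begin{proof}
The product makes $\G_n$ the square zero extension of the commutative algebra $E_0$ by the module $E_1$, so it is commutative and associative. The bracket is alternating, and its values lie in $E_0$ because $n$ is even. A bracket with an entry in $E_0$ vanishes, so every term of \eqref{fil} is $0$.

To check \eqref{leib}, let $f=a+\alpha$ and $g=b+\beta$, and let $\gamma$ be the product in $E$ of the odd parts of $u_2,\dots,u_n$. The left side is $(a\beta+b\alpha)\gamma$. The right side is
$$a\beta\gamma+\alpha\beta\gamma+b\alpha\gamma+\beta\alpha\gamma,$$
which is the same. The formula for $\omega_k$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}]
Exchanging the two brackets in a term of $\omega_2$ does not change their product, and it permutes the variables by a permutation of sign $(-1)^{n^2}$. Thus $\omega_2=0$ for odd $n$, and $F=0$ by \eqref{Fomega}.

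For even $n$, the Grassmann algebra on $\theta_1,\dots,\theta_{2n}$ is a subalgebra of $\G_n$ of dimension $4^n$. It is not strong, by \eqref{Fomega} and Lemma~\ref{grass}.
\end{proof}

\section{Proof of the Structure Theorem, Part 1: two identities}\label{part1}

In this section and the next, $n\ge4$ is even and $P$ is a Nambu--Poisson algebra of order $n$. If $(A,B,\dots)$ is an ordered set partition of $[N]$, let $\sgn(A,B,\dots)$ be the sign of the permutation that lists $A$ in increasing order, then $B$ in increasing order, and so on.

\subsection{Products of brackets}

\begin{lemma}\label{prod}
For all $k\ge2$ and $x_1,\dots,x_{kn}\in P$,
$$
\omega_2(x_1,\dots,x_{2n})\prod_{j=3}^k\{x_{(j-1)n+1},\dots,x_{jn}\}=\omega_k(x_1,\dots,x_{kn}).
$$
\end{lemma}

\begin{proof}
The case $k=2$ is trivial. We treat $k=3$ next. For an ordered partition $(A,B,C)$ of $[3n]$ into three sets of size $n$, put
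$$z(A,B,C)=\sgn(A,B,C)\{x_A\}\{x_B\}\{x_C\}.$$
Since $n$ is even, $z$ is symmetric in its three arguments. Let $w(C)$ be the mean of $z(A,B,C)$ over all $A,B$. Then
$$w(C)=\sgn(D,C)\,\omega_2(x_D)\{x_C\},\qquad D=[3n]\setminus C.$$
The mean of $w$ is $\omega_3(x_1,\dots,x_{3n})$, so it suffices to show that $w$ is constant.

Let $U\subset D$ have size $n-1$ and let $V=D\setminus U$. Evaluate \eqref{Fomega} at $(x_U,x_V)$ and multiply by $\sgn(U,V,C)\{x_C\}$. This gives
$$\sum_{v\in V}z(U\cup v,V\setminus v,C)=(n+1)\,w(C).$$
By averaging over $U$, we see that for fixed $C$ and any $S\subset D$ with $|S|\le n-1$, the mean of $z(A,B,C)$ over the $A$ that contain $S$ is $w(C)$.

Now let $S$ and $T$ be disjoint subsets of $[3n]$, each of size at most $n-1$. Compute the mean of $z(A,B,C)$ over the triples with $S\subseteq A$ and $T\subseteq C$ in two ways, once by fixing $C$ and once by fixing $A$. By the symmetry of $z$,
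\begin{equation}\label{sym}
\operatorname*{mean}_{C\supseteq T,\ C\cap S=\emptyset}w(C)=\operatorname*{mean}_{A\supseteq S,\ A\cap T=\emptyset}w(A).
\end{equation}

Let $w_0$ be $w$ minus its mean. Then $w_0$ also satisfies \eqref{sym}. Set
$$W(R)=\sum_{C\supseteq R}w_0(C).$$
We prove by induction on $j=|R|$ that $W(R)=0$ for $0\le j\le n$. This is clear for $j=0$. Suppose that $j\ge1$ and that $W$ vanishes on smaller sets. If $R$ is the disjoint union of $S$ and $T$, then inclusion-exclusion gives
$$\sum_{C\supseteq T,\ C\cap S=\emptyset}w_0(C)=\sum_{S'\subseteq S}(-1)^{|S'|}W(T\cup S')=(-1)^{|S|}W(R).$$
The sum on the left has $\binom{3n-j}{n-|T|}$ terms. Hence, for $|S|,|T|\le n-1$, equation \eqref{sym} reads
\begin{equation}\label{binom}
\frac{(-1)^{|S|}\,W(R)}{\binom{3n-j}{n-|T|}}=\frac{(-1)^{|T|}\,W(R)}{\binom{3n-j}{n-|S|}}.
\end{equation}

If $j<n$, take $S=\emptyset$. The denominators in \eqref{binom} are $\binom{3n-j}{n-j}$ and $\binom{3n-j}{n}$, which differ because $n-j<n\le(3n-j)/2$. If $j=n$, take $|S|=1$. The denominators are $\binom{2n}{1}$ and $\binom{2n}{n-1}$, which differ because $n>2$. In both cases $W(R)=0$, and the induction is complete. For $|R|=n$ we have $W(R)=w_0(R)$, so $w$ is constant.

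Finally let $k>3$. By the case $k=3$, the left side of the asserted identity is alternating in the first $2n$ variables together with the variables of any one later bracket. It is therefore alternating in all $kn$ variables. So it equals its signed average over $\sg_{kn}$, which is $\omega_k$.
\end{proof}

\subsection{Nested brackets}

\begin{lemma}\label{nest}
Let $k\ge2$.
\begin{enumerate}
\item $\omega_k$ vanishes whenever one of its arguments is a bracket of elements of $P$.
\item A bracket vanishes whenever one of its entries is a value of $\omega_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
$$G=\omega_2(\{x_1,\dots,x_n\},x_{n+1},\dots,x_{3n-1}).$$
Expand $G$ by \eqref{Fomega}. Since $n\ge3$, the first two arguments of $F$ lie in the first bracket of every term. So each term of $G$ is a bracket word with two brackets that contains all of $x_1,\dots,x_{n+1}$, multiplied by a bracket in the remaining variables. By Theorem~\ref{rho}, $\rho_{n,2}$ is a Specht module with $n$ rows, and so it is annihilated by alternation over any $n+1$ variables. Hence the alternation of $G$ over $x_1,\dots,x_{n+1}$ is $0$.

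For an $n$-subset $A$ of $[3n-1]$ with complement $B$, put
$$g(A)=\sgn(A,B)\,\omega_2(\{x_A\},x_B).$$
What we have just shown, applied to all reorderings of the $x_i$, says that $g$ satisfies the hypothesis of Proposition~\ref{gott}. As $3n-1\ge2n+1$, we get $g=0$. This proves (1) for $k=2$. For general $k$, use antisymmetry to move the bracket into the first position and apply Lemma~\ref{prod}.

For (2), note that $X=\{u_1,\dots,u_{n-1},\cdot\,\}$ is a derivation of both operations. Therefore
$$X\omega_k(x_1,\dots,x_{kn})=\sum_i\omega_k(x_1,\dots,Xx_i,\dots,x_{kn}),$$
and every term on the right vanishes by (1).
\end{proof}

\section{Proof of the Structure Theorem, Part 2: the free algebra}\label{part2}

\begin{lemma}\label{span}
Suppose that $P$ is generated, under both operations, by a set $Y$. Then the ideal generated by the values of $F$ is spanned by the elements
$$M\,\omega_k(y_1,\dots,y_{kn}),$$
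where $k\ge2$, the $y_i$ are in $Y$, and $M$ is a possibly empty product of elements of $Y$.
\end{lemma}

\begin{proof}
Let $N$ be the span of these elements. By \eqref{Fomega} and Lemma~\ref{prod}, $N$ is contained in the ideal in question. We show that $N$ is an ideal containing all values of $F$.

By the Leibniz rule, $P$ is spanned by products of bracket words in $Y$. Let $u$ be such a bracket word. If $u\in Y$ then clearly $uN\subseteq N$. Otherwise $u=\{u_1,\dots,u_n\}$, and Lemma~\ref{prod} gives
$$u\,\omega_k(y_1,\dots,y_{kn})=\omega_{k+1}(y_1,\dots,y_{kn},u_1,\dots,u_n).$$
This lies in $N$ if all the $u_i$ are in $Y$, and it is $0$ by Lemma~\ref{nest}(1) if they are not. Thus $PN\subseteq N$. By Lemma~\ref{nest}(2) and the Leibniz rule,
$$\{v_1,\dots,v_{n-1},M\omega_k\}=\{v_1,\dots,v_{n-1},M\}\,\omega_k,$$
so $N$ is an ideal.

Finally, $\omega_2$ satisfies the Leibniz rule in each argument and vanishes when an argument is a bracket. So each of its values is a $P$-linear combination of its values on $Y$, and hence lies in $N$. By \eqref{Fomega}, the same is true of $F$.
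\end{proof}

\begin{proof}[Proof of Theorem~\ref{struct}]
The algebra $\F$ is graded by the degree in each generator. Hence Lemma~\ref{span} shows that the elements \eqref{basis} span $I_m$.

We show that no nontrivial linear combination $h$ of these elements vanishes identically on $\G_n$. Let $c_S$ be the coefficient in $h$ of the element indexed by $S$, and fix one such set $S_0$. Substitute $x_i=\theta_i$ for $i\in S_0$ and $x_i=1$ for $i\notin S_0$. A term with $S\not\subseteq S_0$ vanishes, because one argument of $\omega_k$ is $1$. A term with $S\subsetneq S_0$ also vanishes, because its monomial factor contains at least two elements of $E_1$, and their product in $\G_n$ is $0$. By Lemma~\ref{grass}, the value of $h$ is therefore $c_{S_0}$ times a nonzero element.

It follows that \eqref{basis} is a basis. The basis elements with a given $k$ span a module induced from the representation $\sgn_{kn}\otimes\mathbf 1_{m-kn}$ of $\sg_{kn}\times\sg_{m-kn}$, which gives the decomposition.

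For the last assertion it is enough, in characteristic $0$, to consider multilinear identities. If such an identity holds in all strong algebras, then it represents an element of some $I_m$. If it also holds in $\G_n$, then this element is $0$ by the argument above.
\end{proof}

We obtain two sufficient conditions for decomposability in even order.

\begin{corollary}
Let $P$ be a Nambu--Poisson algebra of even order $n\ge4$. Then $P$ is strong if it is generated by fewer than $2n$ elements, or if it has no nonzero ideal $N$ with $N\cdot N=0$.
\end{corollary}

\begin{proof}
The first case follows from Lemma~\ref{span}, since $\omega_k$ is alternating. For the second, let $c=\omega_2(x_1,\dots,x_{2n})$. By Lemma~\ref{nest}(2), $Pc$ is an ideal. By Lemma~\ref{prod}, $c^2$ is a linear combination of values of $\omega_4$ with repeated arguments, so $c^2=0$. Hence $Pc=0$.
\end{proof}

The bound in the first case is sharp, as the subalgebra of $\G_n$ generated by $\theta_1,\dots,\theta_{2n}$ shows.

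\section{Identities of the Jacobian algebra}\label{jacsec}

\subsection{Reduction to orders $2$ and $3$}

For $n\ge2$, let $\pi_{n,k}$ be the quotient of $\rho_{n,k}$ by the submodule of identities of $J_n$. The next lemma uses the familiar device of fixing one entry of the bracket. It goes back to \cite{Fi}, and it is used in \cite{FHW} to compare $\rho_{n,k}$ with $\rho_{n-1,k}$.

\begin{lemma}\label{lift}
Let $n\ge3$ and $1\le k\le4$. If $S^\mu$ occurs in $\pi_{n-1,k}$, then $S^{(k,\mu)}$ occurs in $\pi_{n,k}$, where $(k,\mu)$ is $\mu$ with a new first row of length $k$.
\end{lemma}

\begin{proof}
Choose a formal linear combination $h$ of multilinear bracket words that is $\mu$-isotypic and is not an identity of $J_{n-1}$. Insert a new variable $b$ as the last entry of each of the $k$ brackets. The result is not an identity of $J_n$, as one sees by setting $b=t_n$ and letting the other variables range over $J_{n-1}$.

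Its linearization in $b$ is thus a nonzero element of $\pi_{n,k}$ that is $\mu$-isotypic in the old variables and symmetric in the $k$ new ones. By Pieri's rule, $\pi_{n,k}$ contains some $S^\lambda$ for which $\lambda/\mu$ is a horizontal strip with $k$ cells. By Theorem~\ref{rho}, $\lambda$ has at most $k$ columns. So the strip has one cell in each column, which means that $\lambda=(k,\mu)$.
\end{proof}

To exhibit constituents we use highest weight vectors. A polynomial of multidegree $\lambda$ in $x_1,x_2,\dots$ is a highest weight vector if it is killed by each of the derivations $x_j\mapsto x_i$ with $i<j$. By Schur--Weyl duality its full linearization is then $\lambda$-isotypic. In characteristic $0$, a multihomogeneous polynomial is an identity exactly when its full linearization is.

\begin{lemma}\label{plane}
Each of the shapes
$$1^2,\quad21,\quad31,\quad21^2,\quad41,\quad32,\quad31^2,\quad2^21,\quad21^3$$
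occurs in $\pi_{2,k}$, where $k+1$ is the size of the shape.
\end{lemma}

\begin{proof}
Write $p=t_1$ and $q=t_2$, and let $e_i=pq^{i+1}$ for $i\ge-1$. Then $\{e_i,e_j\}=(j-i)e_{i+j}$. Let $X_i=\ad x_i=\{x_i,\cdot\,\}$ and
$$\Sigma_r=\sum_{\sigma\in\sg_r}\sgn(\sigma)X_{\sigma(1)}\cdots X_{\sigma(r)}.$$
The table gives, for each shape, a highest weight vector and a nonzero value of it.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
shape & vector & $(x_1,x_2,\dots)$ & value\\ \hline
$(k,1)$ & $X_1^kx_2$ & $(e_0,e_1)$ & $e_1$\\
$32$ & $\{X_1x_2,X_1^2x_2\}$ & $(e_0,e_1+e_2)$ & $2e_3$\\
$21^2$ & $\Sigma_3x_1$ & $(e_{-1},e_0,e_2)$ & $-12e_0$\\
$31^2$ & $X_1\Sigma_3x_1$ & $(e_{-1},e_0,e_2)$ & $-12e_{-1}$\\
$2^21$ & $\Sigma_3\{x_1,x_2\}$ & $(e_{-1},e_0,e_2)$ & $-12e_0$\\
$21^3$ & $\Sigma_4x_1$ & $(p,\ q,\ q^2/2,\ p^2q^2/2)$ & $2q$
\end{tabular}
\end{center}
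\medskip

The first two rows are immediate. For the next three,
\begin{align*}
\Sigma_3&=X_1[X_2,X_3]-X_2[X_1,X_3]+X_3[X_1,X_2]\\
&=2X_1X_3-3X_2\ad e_1+X_3X_1,
\end{align*}
which sends $e_{-1}$ to $-12e_0$. Also $\{e_{-1},e_0\}=e_{-1}$.

For the last row, $[X_1,X_2]=[X_2,X_3]=0$, while $[X_1,X_3]=X_2$ and $[X_2,X_4]=V$, where $V=\ad(-pq^2)$. Hence $\Sigma_4=-(X_2V+VX_2)$. Since $X_2=-\partial/\partial p$ and $Vp=2pq$, we get $\Sigma_4p=2q$.
\end{proof}

\begin{lemma}\label{space}
The shapes $3^21^3$ and $32^3$ occur in $\pi_{3,4}$.
\end{lemma}

\begin{proof}
Let $D=\{x_1,x_2,\cdot\,\}$. The polynomial
$$\sum_{\sigma\in\sg_5}\sgn(\sigma)\{x_{\sigma(1)},x_{\sigma(2)},D^2\{x_{\sigma(3)},x_{\sigma(4)},x_{\sigma(5)}\}\}$$
is a highest weight vector of weight $3^21^3$. Evaluate it at
$$(t_1,\ t_2,\ t_1t_3,\ t_2t_3,\ t_3^2/2),$$
so that $D=\partial/\partial t_3$. A term can be nonzero only if its innermost bracket has degree at least $3$, and this forces that bracket to contain the three quadratic entries. Their Jacobian is $t_3^3$. The value is therefore $2!\cdot3!\cdot6\ne0$.

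For the second shape, consider the multilinear polynomial
\begin{multline*}
H=\sum_{\sigma,\tau\in\sg_4}\sgn(\sigma)\sgn(\tau)\big\{\{x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)}\},\\
\{y_{\tau(1)},y_{\tau(2)},y_{\tau(3)}\},\{x_{\sigma(4)},y_{\tau(4)},z\}\big\}.
\end{multline*}
It generates a quotient of $\sgn_4\bullet\sgn_4\bullet\sgn_1$. Every constituent of this product has at least $8$ cells in its first two columns, and $32^3$ is the only such shape in $\rho_{3,4}$. So it suffices to show that $H$ is not an identity of $J_3$.

A multilinear differential identity that holds for polynomials also holds for formal power series. We may therefore use
$$a=e^{t_1},\qquad b=t_2,\qquad c=t_3,\qquad d=(1+t_2t_3)e^{-t_1}.$$
These satisfy
$$\{a,b,c\}=a,\quad\{a,b,d\}=b,\quad\{a,c,d\}=-c,\quad\{b,c,d\}=-d.$$
Let both $(x_1,\dots,x_4)$ and $(y_1,\dots,y_4)$ be $(a,b,c,d)$, and let $z=a$. Then
$$\sum_{\sigma}\sgn(\sigma)\{x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)}\}\otimes x_{\sigma(4)}=6\sum_{u}u^*\otimes u,$$
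where $u$ runs over $a,b,c,d$, and $a^*=d$, $b^*=-c$, $c^*=-b$, $d^*=a$. Hence
$$H=36\sum_{u,v}\{u^*,v^*,\{u,v,a\}\}.$$
Each of the six ordered pairs of distinct elements among $b,c,d$ contributes $-a$ to this sum, and all other pairs contribute $0$. So $H=-216a\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{jac}}

We may assume that the identities are multilinear.

\begin{proof}[Proof of (1)]
Let $1\le k\le4$. Start from Lemmas~\ref{plane} and~\ref{space} and apply Lemma~\ref{lift} repeatedly. By Theorem~\ref{rho}, this shows that every irreducible of $\rho_{n,k}$ occurs in $\pi_{n,k}$. Since $\rho_{n,k}$ is multiplicity free, the quotient map $\rho_{n,k}\to\pi_{n,k}$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of (2)]
Let $h$ be an identity of $J_n$ in $x_1,\dots,x_m$ with at most two brackets in each monomial. By the Leibniz rule we can write
$$h=\sum_{S\subseteq[m]}h_S\prod_{i\notin S}x_i,$$
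where $h_S$ is multilinear in $x_S$ and each of its variables lies inside a bracket. Setting $x_i=1$ for $i\notin S_0$ kills the terms with $S\not\subseteq S_0$. It follows by induction on $|S|$ that every $h_S$ is an identity of $J_n$.

Only the sizes $|S|=0,\,n,\,2n-1,\,2n$ can occur. In the first case $h_S$ is a scalar, and so it is $0$. In the next two cases it is a combination of bracket words, and (1) applies. In the last case it is a combination of products of two brackets. By Proposition~\ref{fulton}, such combinations form an irreducible module modulo antisymmetry and $F=0$. The identities of $J_n$ form a submodule of it, and this submodule is proper because $\{t_1,\dots,t_n\}^2=1$. Hence the submodule is $0$, and $h_S$ vanishes in every strong algebra.
\end{proof}

\begin{proof}[Proof of Conjecture~\ref{conj}]
Consider a multilinear identity whose monomials have at most three operations. A monomial with three brackets has no products and has $3n-2$ variables. Any other monomial has at most $2n$ variables. As $3n-2>2n$, the two kinds cannot occur in the same identity. So either (1) or (2) applies, and (1) applies whenever there are no products.
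\end{proof}

\subsection{Further considerations}

By Theorems~\ref{parity} and~\ref{struct}, the study of the identities of Nambu--Poisson algebras of order $n\ge3$ reduces to the strong case. We have not determined a basis for all the identities of $J_n$. Theorem~\ref{jac} shows that an identity beyond the axioms of a strong algebra needs at least three brackets, and at least five if it involves no products.

\end{document}
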